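\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{assertion}[theorem]{Assertion}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem*{introA}{The Chern-Osserman type inequality}
 \newtheorem*{introB}{The strict Cohn-Vossen inequality}
\theoremstyle{definition}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hyp}{\mathcal{H}}

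\title[The Chern-Osserman type inequality]{A short proof of the
 Chern-Osserman type inequality in \boldmath$\SL(n,\C)/\SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53A10; Secondary 53A35, 53A07}

\begin{document}
\begin{abstract}
 We shall give an elementary proof of the Chern-Osserman type inequality
 of Kokubu, Takahashi, Umehara and Yamada for complete surfaces with
 holomorphic right Gauss map in $G/H$, where $G$ is any complex
 semi-simple Lie group and $H$ its compact real form.
 The theory of regular singularities is replaced by the continuous
 dependence of solutions of a linear differential equation on a parameter.
 The same argument shows that these surfaces never attain equality in the
 Cohn-Vossen inequality, which answers a question of those authors.
\end{abstract}
\maketitle

\section*{Introduction}
The Chern-Osserman inequality \cite{CO} for a complete minimal surface of
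finite total curvature in $\R^n$ rests on three observations:
\begin{enumerate}
\item The Weierstrass $1$-form has a pole at each end, and the orders of
      these poles, with the Euler number, determine the total curvature.
\item Its residues are real, because the surface closes up around the ends.
\item At a simple pole the residue would also be null, and a real null
      vector is zero. So every pole has order at least two.
\end{enumerate}
The purpose of this note is to show that the non-commutative version of
the inequality can be proved almost as quickly.

Let $G\subset\SL(n,\C)$ be a complex semi-simple Lie group with compact
real form $H=G\cap\SU(n)$, and regard $G/H$ as the set of Hermitian
matrices $AA^*$ $(A\in G)$. A conformal immersion $f\colon M\to G/H$ of a
Riemann surface is said to have \emph{holomorphic right Gauss map} if the
projective class $[f_zf^{-1}]$ depends holomorphically on $z$. In this
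case $f=FF^*$ for a holomorphic map $F$ of the universal cover of $M$ into
$G$, and $f^\#:=F^{-1}(F^{-1})^*$ is called the \emph{dual} of $f$. The
metric induced by $f^\#$ descends to $M$. We write $\TA(f)$ and
$\TA(f^\#)$ for the total absolute curvatures of the two metrics on $M$.
The main result of Kokubu, Takahashi, Umehara and Yamada
\cite[Theorem~4.3]{KTUY} is the following:

\begin{introA}
 If $f$ is complete and $\TA(f^\#)<\infty$, then $M$ is a compact Riemann
 surface with a finite number $r$ of punctures, and
 \[
   \frac1{2\pi}\TA(f^\#)\ge-\chi(M)+r .
 \]
\end{introA}

For surfaces of constant mean curvature one in
$\Hyp^3=\SL(2,\C)/\SU(2)$, this goes back to Umehara and Yamada \cite{UY2}
and Yu \cite{Yu2}. For general $G$, the only proof known to us is that of
\cite{KTUY}. Its essential step is to exclude a simple pole of
$dF\,F^{-1}$. This is done there by constructing Frobenius series
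solutions, with attention to eigenvalues of the residue $R$ that differ
by integers, and then a logarithmic solution from a Jordan block of $R$.

We construct no series solutions. Instead we restrict the equation for $F$
to the circle $|z|=t$ and let $t\to0$. This exhibits $e^{2\pi iR}$ as a
limit of conjugates of one unitary matrix, and a few lines of linear
algebra give $R=0$. We also dispense with moving frames, with the
associated minimal surface, and with the extension and degree of its
Gauss map. Apart from textbook material, we quote only two classical
results, of Huber and of Osserman, which belong to observation (1) and
do not distinguish simple poles from higher ones.

The reduction to simple poles, and the use of nullity to show that a
residue with real eigenvalues is nilpotent, are taken from \cite{KTUY}.
That the monodromy along shrinking circles tends to the exponential of the
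residue is classical; see Deligne \cite[II.1.17]{D}. Our point is that,
for unitary monodromy, this limit is all one needs.

The argument does not require single-valued coefficients, so it applies to
$F^{-1}dF$ as well. This yields the following, which was proved for
$\Hyp^3$ in \cite[Theorem~4.3]{UY1} and left open for general $G$ in
\cite[Remark~4.7]{KTUY}:

\begin{introB}
 If $f$ is complete and $\TA(f)<\infty$, then
 \[
   \frac1{2\pi}\TA(f)>-\chi(M).
 \]
\end{introB}

Section~\ref{sec:prelim} collects what we need about conformal metrics.
In Section~\ref{sec:gauss}, we shall construct the lift $F$ and compute
the two metrics. The Chern-Osserman type inequality is proved in
Section~\ref{sec:CO}. Section~\ref{sec:CV}, on which that proof does not
depend, treats the Cohn-Vossen inequality. No result of \cite{KTUY} is
assumed.

\section{Preliminaries}\label{sec:prelim}
Riemann surfaces are assumed connected. We set
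$\Delta^*=\{z\in\C\,;\,0<|z|<1\}$ and write $z=x+iy=te^{i\theta}$.
The Gaussian curvature $K$ and the area element $dA$ of a metric
$\lambda^2|dz|^2$ satisfy
\begin{equation}\label{eq:K}
  (-K)\,dA=\nabla^2\log\lambda\;dx\,dy
  \qquad(\nabla^2=\partial_x^2+\partial_y^2).
\end{equation}
The two results that we quote are as follows.

\begin{fact}[{Huber \cite{Hu}; see \cite[Theorem~9.1]{O}}]\label{fact:huber}
 A Riemann surface $M$ carrying a complete conformal metric with $K\le0$
 and $\int_M(-K)\,dA<\infty$ is biholomorphic to
 $\overline M\setminus\{p_1,\dots,p_r\}$ for some compact Riemann surface
 $\overline M$.
\end{fact}

\begin{fact}[{\cite[Lemma~9.6]{O}}]\label{fact:oss}
 Let $g$ be holomorphic and without zeros on a punctured neighborhood of
 $0$. If $\int_\gamma|g|\,|dz|=\infty$ for every path $\gamma$ tending to
 $0$, then $g$ has at most a pole at $0$.
\end{fact}

The points $p_j$ are the \emph{ends} of $M$. Around each of them we fix a
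coordinate $z$ on $\overline M$ that identifies a punctured neighborhood
with $\Delta^*$. The next two lemmas are standard; the first uses the
harmonic majorant familiar from \cite[\S9]{O}.

\begin{lemma}\label{lem:growth}
 Write a metric as in Fact~{\rm\ref{fact:huber}} in the form
 $\lambda^2|dz|^2$ near an end. Then $\lambda=O(|z|^{-k})$ as $z\to0$,
 for some $k$.
\end{lemma}
\begin{proof}
 The function $q=\nabla^2\log\lambda$ is smooth, non-negative and
 integrable on $D=\{0<|z|<1/2\}$. Since $D$ has diameter $1$, the potential
 \[
   v(z)=\frac1{2\pi}\int_D q(\zeta)\log|z-\zeta|\,d\xi\,d\eta
   \qquad(\zeta=\xi+i\eta)
 \]
 satisfies $v\le0$ on $D$, as well as $\nabla^2v=q$. Thus $\log\lambda-v$
 is harmonic on $D$, so it equals $c\log|z|+\Re\varphi$ with $c\in\R$ and
 $\varphi$ holomorphic on $D$. For an integer $l\le c$, the function
 $g=z^le^{\varphi}$ has no zeros and $\lambda\le|g|$. By completeness and
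 Fact~\ref{fact:oss}, $g$ has at most a pole.
\end{proof}

\begin{lemma}\label{lem:GB}
 Suppose that a metric as in Fact~{\rm\ref{fact:huber}} satisfies, at each
 end $p_j$,
 \begin{equation}\label{eq:order}
   t\,\partial_t\log\lambda(te^{i\theta})\longrightarrow-m_j
   \qquad(t\to0)
 \end{equation}
 uniformly in $\theta$, where $m_j\in\R$. Then
 \[
   \frac1{2\pi}\int_M(-K)\,dA=-\chi(M)+\sum_{j=1}^r(m_j-1).
 \]
\end{lemma}
\begin{proof}
 Remove the disk $|z|<t$ at each end. What remains is compact and has
 Euler number $\chi(M)$. The total geodesic curvature of its $j$-th
 boundary circle is
 $-\int_0^{2\pi}(1+t\,\partial_t\log\lambda)\,d\theta$, which tends to
 $2\pi(m_j-1)$. Apply the Gauss-Bonnet formula and let $t\to0$.
\end{proof}

\section{Holomorphic lifts and dual surfaces}\label{sec:gauss}
\subsection*{The ambient space}
Let $G$ be a connected complex semi-simple Lie group and $H$ its compact
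real form. We use the usual matrix model of $G/H$ (see
\cite[Chapter~VI]{He}). Passing to the adjoint group does not change
$G/H$, so we may suppose that $G\subset\SL(n,\C)$ is stable under
$A\mapsto A^*={}^t\!\bar A$, that $H=G\cap\SU(n)$, and that the Killing
form is $\trace(XY)$. The map $AH\mapsto P=AA^*$ identifies $G/H$ with a
submanifold of $G$ consisting of positive definite Hermitian matrices.
The metric defined by the Killing form becomes
\begin{equation}\label{eq:ambient}
  \tfrac12\trace(P^{-1}dP\,P^{-1}dP),
\end{equation}
up to a constant factor that affects neither completeness nor total
curvature. For matrices we use the norm $|X|=(\trace XX^*)^{1/2}$, which
satisfies $|XY|\le|X|\,|Y|$.

\subsection*{The holomorphic lift}
From now on, $f\colon M\to G/H$ is a conformal immersion with holomorphic
right Gauss map, and $\widetilde M$ is the universal cover of $M$. We put
\[
   b:=f_zf^{-1}.
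\]
Then $b\,dz$ is a nowhere vanishing $1$-form on $M$ with values in the Lie
algebra of $G$. The following is part of the representation formula of
\cite{B} and \cite[Theorem~3.4]{KTUY}. The proof is a frame-free form of
the Hermitian symmetry argument in the latter.

\begin{proposition}\label{prop:lift}
 The form $b\,dz$ is holomorphic, and there is a holomorphic map
 $F\colon\widetilde M\to G$ with $F_z=bF$ and $f=FF^*$. For each covering
 transformation $\tau$, we have $F\circ\tau=F\rho$ with a constant unitary
 matrix $\rho$.
\end{proposition}
\begin{proof}
 As $[b]$ is holomorphic, $b_{\bar z}=\kappa b$ for a scalar function
 $\kappa$. Hence
 \[
   \kappa f_z=b_{\bar z}f=f_{z\bar z}-f_zf^{-1}(f_z)^*
 \]
 is Hermitian, which means that $(\Im\kappa)f_x=(\Re\kappa)f_y$. Since $f$
 is an immersion, $\kappa=0$.

 Solve $F_z=bF$ holomorphically on $\widetilde M$, with an initial value
 in $G$ such that $FF^*=f$ at the base point. The matrix
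 $Q=F^{-1}f(F^{-1})^*$ is Hermitian and
 $Q_z=F^{-1}(f_z-bf)(F^{-1})^*=0$. So $Q$ is constant, and $f=FF^*$
 everywhere. Finally, $F\circ\tau$ solves the same linear equation as $F$,
 so $F\circ\tau=F\rho$ with $\rho$ constant, and $f\circ\tau=f$ gives
 $\rho\rho^*=\id$.
\end{proof}

\subsection*{The two metrics}
Set $a:=F^{-1}F_z=F^{-1}bF$. Since $df=F(a\,dz+a^*d\bar z)F^*$, the
pull-back of \eqref{eq:ambient} by $f$ is
\[
  \tfrac12\trace\bigl((a\,dz+a^*d\bar z)^2\bigr)
     =|a|^2|dz|^2+\Re\bigl(\trace(a^2)\,dz^2\bigr).
\]
Conformality of $f$ therefore says that
\begin{equation}\label{eq:null}
   \trace(a^2)=\trace(b^2)=0 .
\end{equation}
Replacing $F$ by $F^{-1}$ replaces $a$ by $-b$. Thus $f$ and its dual
$f^\#=F^{-1}(F^{-1})^*$ induce the metrics
\begin{equation}\label{eq:metrics}
   ds^2=|a|^2|dz|^2,\qquad {ds^2}^\#=|b|^2|dz|^2 .
\end{equation}
Both are defined on $M$ and depend only on $f$. Both have non-positive
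curvature by \eqref{eq:K}, since the logarithm of the norm of a
holomorphic vector-valued function is subharmonic.

\section{The Chern-Osserman type inequality}\label{sec:CO}
We begin with a lemma due to Yu \cite{Yu1} for $\Hyp^3$ and to
\cite[Lemma~4.1]{KTUY} in general.

\begin{lemma}\label{lem:complete}
 If $ds^2$ is complete, then so is ${ds^2}^\#$.
\end{lemma}
\begin{proof}
 Let $\gamma$ be a path with $\int_\gamma|b|\,|dz|<\infty$. Since
 $F_z=bF$ and $(F^{-1})_z=-F^{-1}b$, Gronwall's inequality bounds $|F|$
 and $|F^{-1}|$ along a lift of $\gamma$. As
 $|a|\le|F^{-1}|\,|b|\,|F|$, the path has finite length for $ds^2$ too, so
 it is not divergent.
\end{proof}

\begin{theorem}[Chern-Osserman type inequality]\label{thm:main}
 Let $f\colon M\to G/H$ be a conformal immersion with holomorphic right
 Gauss map. If $f$ is complete and $\TA(f^\#)<\infty$, then $M$ is a
 compact Riemann surface with a finite number $r$ of punctures, and
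 \[
    \frac1{2\pi}\TA(f^\#)\ge-\chi(M)+r .
 \]
\end{theorem}

Under these hypotheses, Lemma~\ref{lem:complete} allows us to apply
Fact~\ref{fact:huber} and Lemma~\ref{lem:growth} to ${ds^2}^\#$. So
$M=\overline M\setminus\{p_1,\dots,p_r\}$, and at each end the
single-valued holomorphic function $b$ is $O(|z|^{-k})$. Hence, near $p_j$,
\begin{equation}\label{eq:pole}
   b=z^{-m_j}b_0(z)\qquad
   (\text{$m_j$ an integer, $b_0$ holomorphic at $0$, $b_0(0)\ne0$}).
\end{equation}
The theorem comes down to the following:

\begin{lemma}\label{lem:order}
 At every end, $m_j\ge2$.
\end{lemma}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
 By \eqref{eq:pole}, $\log|b|+m_j\log t$ is smooth at $z=0$, so
 $\lambda=|b|$ satisfies \eqref{eq:order}. Lemmas~\ref{lem:GB} and
 \ref{lem:order} give
 \[
   \frac1{2\pi}\TA(f^\#)=-\chi(M)+\sum_{j=1}^r(m_j-1)\ge-\chi(M)+r .
   \qedhere
 \]
\end{proof}

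It remains to prove Lemma~\ref{lem:order}. The next statement takes the
place of the fact that a real null vector is zero.

\begin{assertion}\label{ass:key}
 Let $\rho$ be a unitary matrix and $R$ a complex matrix with
 $\trace(R^2)=0$. If $e^{2\pi iR}$ is a limit of matrices conjugate to
 $\rho$, then $R=0$.
\end{assertion}
\begin{proof}
 By continuity, $e^{2\pi iR}$ and $\rho$ have the same characteristic
 polynomial. Its roots have modulus $1$, so the eigenvalues of $R$ are
 real. Their squares add up to $0$, so $R$ is nilpotent. Then every
 eigenvalue of the unitary matrix $\rho$ is $1$, and $\rho=\id$. The
 identity is conjugate only to itself, so $e^{2\pi iR}=\id$, that is,
 \[
   X\Bigl(\id+\frac{X}{2!}+\frac{X^2}{3!}+\cdots\Bigr)=0
   \qquad(X=2\pi iR).
 \]
 The second factor is invertible because $X$ is nilpotent. Hence $R=0$.
\end{proof}

Near an end, we lift the map $(t,\theta)\mapsto te^{i\theta}$ to
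$\widetilde M$ and view $F$ as a function on $(0,1)\times\R$. By
Proposition~\ref{prop:lift}, there is a constant unitary matrix $\rho$
such that
\begin{equation}\label{eq:mono}
   F(t,\theta+2\pi)=F(t,\theta)\rho .
\end{equation}

\begin{proof}[Proof of Lemma~{\rm\ref{lem:order}}]
 Suppose $m_j\le1$. Then $zb(z)$ is holomorphic at $0$, and its value $R$
 there has $\trace(R^2)=0$ by \eqref{eq:null}. The function
 $Y_t(\theta)=F(t,\theta)F(t,0)^{-1}$ solves
 \[
    \frac{dY_t}{d\theta}=i\,te^{i\theta}b(te^{i\theta})\,Y_t,
    \qquad Y_t(0)=\id .
 \]
 As $t\to0$, the coefficient tends to the constant $iR$ uniformly in
 $\theta$. Solutions depend continuously on the coefficient, so
 \[
    F(t,0)\,\rho\,F(t,0)^{-1}=Y_t(2\pi)\longrightarrow e^{2\pi iR}.
 \]
 Assertion~\ref{ass:key} gives $R=0$. Then $b$ is bounded near the end,
 contrary to the completeness of ${ds^2}^\#$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

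\begin{remark}
 At a simple pole, the monodromy is not in general conjugate to
 $e^{2\pi iR}$. For instance,
 \[
   F=\begin{pmatrix}z&z\log z\\0&1\end{pmatrix},\qquad
   F_zF^{-1}=\begin{pmatrix}1/z&1\\0&0\end{pmatrix}
 \]
 has $e^{2\pi iR}=\id$ and non-trivial monodromy. This is why
 Assertion~\ref{ass:key} is stated for limits of conjugates. In that form,
 eigenvalues of $R$ that differ by integers need no separate treatment.
\end{remark}

\section{The strict Cohn-Vossen inequality}\label{sec:CV}
We now run the same argument with the multi-valued function $a$ in place
of $b$.

\begin{theorem}\label{thm:CV}
 Let $f\colon M\to G/H$ be a complete conformal immersion with holomorphic
 right Gauss map and $\TA(f)<\infty$. Then at each end $p_j$ the metric
 $ds^2$ is asymptotic to a positive multiple of $|z|^{-2u_j}|dz|^2$ for a
 real number $u_j>1$, and
 \[
   \frac1{2\pi}\TA(f)=-\chi(M)+\sum_{j=1}^r(u_j-1)>-\chi(M).
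 \]
\end{theorem}
\begin{proof}
 By Fact~\ref{fact:huber}, $M=\overline M\setminus\{p_1,\dots,p_r\}$.
 Here $r\ge1$, because $(\trace f)_{z\bar z}=|F_z|^2>0$ prevents
 $\trace f$ from having a maximum.

 Fix an end $p_j$. After multiplying $F$ on the right by a constant
 unitary matrix, we may assume that
 $\rho=\diag(e^{2\pi i\mu_1},\dots,e^{2\pi i\mu_n})$ in \eqref{eq:mono},
 with $\mu_k\in\R$. (The new $F$ need not lie in $G$, but \eqref{eq:null}
 and \eqref{eq:metrics} still hold.) Since
 $a(t,\theta+2\pi)=\rho^{-1}a(t,\theta)\rho$, the functions
 $z^{\mu_k-\mu_l}a_{kl}$ are single-valued on $\Delta^*$. They are
 meromorphic at $0$ by Lemma~\ref{lem:growth}. Each entry of $a$ that is
 not identically zero thus has the form
 \[
   a_{kl}=z^{\nu_{kl}}h_{kl}(z)\qquad
   (\nu_{kl}\in\R,\ \text{$h_{kl}$ holomorphic at $0$},\ h_{kl}(0)\ne0).
 \]
 Put $u_j=-\min\nu_{kl}$. From $|a|^2=\sum t^{2\nu_{kl}}|h_{kl}|^2$ we see
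 that $t^{2u_j}|a|^2$ has a positive limit, and that
 \[
   t\,\partial_t\log|a|
   =\frac{\sum t^{2\nu_{kl}}\bigl(\nu_{kl}|h_{kl}|^2+O(t)\bigr)}
         {\sum t^{2\nu_{kl}}|h_{kl}|^2}
   \longrightarrow-u_j
 \]
 uniformly in $\theta$. By Lemma~\ref{lem:GB}, it only remains to show
 that $u_j>1$.

 Completeness gives $u_j\ge1$. If $u_j=1$, then $za$ tends to a constant
 matrix $R\ne0$ as $t\to0$, uniformly for $0\le\theta\le2\pi$, and
 $\trace(R^2)=0$ by \eqref{eq:null}. The function
 $Z_t(\theta)=F(t,0)^{-1}F(t,\theta)$ satisfies
 \[
    \frac{dZ_t}{d\theta}=Z_t\,(iza),\qquad
    Z_t(0)=\id,\qquad Z_t(2\pi)=\rho .
 \]
 Letting $t\to0$, we obtain $\rho=e^{2\pi iR}$. Assertion~\ref{ass:key}
 now forces $R=0$, a contradiction.
\end{proof}

\end{document}
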